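# Adsorbing Boundary for the Planar Theta Polymer: The Crossover Exponent 8/21

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the surface critical behaviour of the self-avoiding walk on the honeycomb half-plane at the theta point of Duplantier and Saleur, when each contact with the wall carries a fugacity $a$. The adsorption transition takes place at $a=2$, and just above this value the upper and lower free energies are comparable to $(a-2)^{21/8}$. This proves the value $8/21$ of the crossover exponent, predicted by Vanderzande, Stella and Seno in 1991. The total weight of the walks with at most $n$ steps is of order $n^{8/7}$ at $a=2$ and of order $n^{4/7}$ for every $a<2$, which gives the predicted special and ordinary exponents. All these statements follow from one two-sided estimate, uniform through the transition.

*Key words:* polymer adsorption; theta point; self-avoiding walk; crossover exponent; critical percolation

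*2020 Mathematics Subject Classification:* 82B41; 82B27; 82B43; 60K35

## 1 Introduction

A long polymer attached to an attractive wall either drifts away from the wall or sticks to it, depending on the strength of the attraction. The standard model is a self-avoiding walk in a half-space with a fugacity $a$ for each contact. Near the critical fugacity $a_c$, the partition function of the walks with $n$ steps is expected to take the form
$$Z_n(a)\approx \mu^n\,n^{\gamma_1^{\rm sp}-1}\,\Phi\big((a-a_c)\,n^{\phi}\big).\tag{1.1}$$
The crossover exponent $\phi$ governs the transition: a critical walk has about $n^\phi$ contacts, and the excess free energy vanishes like $(a-a_c)^{1/\phi}$. For fixed $a<a_c$, the special exponent $\gamma_1^{\rm sp}$ is replaced by the ordinary exponent $\gamma_1^{\rm ord}$.

For walks without self-attraction, the existence of the transition goes back to [9]. On the honeycomb lattice, the value $a_c=1+\sqrt2$ was predicted from the reflection equation in [1] and proved in [3], with extensions in [2, 8]. These works locate the transition but do not give $\phi$. Finer information is available for directed models, see [14] and the references therein.

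The problem has a particular history at the theta point, where self-attraction balances excluded volume. Building on [4], Duplantier and Saleur [6] realized this point on the honeycomb lattice through percolation hulls. Their surface exponent $8/7$ disagreed with simulations [18]. Vanderzande, Stella and Seno [20, 21] explained the discrepancy by arguing that percolation places the polymer exactly at its adsorption point. They predicted
$$\phi=\frac8{21},\qquad \gamma_1^{\rm sp}=\frac87,\qquad \gamma_1^{\rm ord}=\frac47 .\tag{1.2}$$
The adsorption of collapsing planar polymers has since been studied numerically, with estimates that do not all agree [7, 16, 17].

On the rigorous side, the dimensions $2/3$ and $7/4$, whose ratio is $8/21$, are known for the percolation interface [5, 10, 19]. These results describe typical interfaces. For $a\neq a_c$, however, the partition function is dominated by configurations that are rare for percolation. Moreover, a polymer with a free end may trap itself, which an interface going to infinity never does. To our knowledge, the prediction (1.2) has remained unproved.

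In this paper, we prove (1.2). We obtain an integrated version of (1.1), with the predicted behaviour of $\Phi$ on both sides of the transition and with no logarithmic corrections. The starting point is that, for one value of the boundary weight, the wall is compatible with the flips of hexagons that generate the bulk weights. A reference path can then be moved freely, both in the bulk and along the wall, and each estimate comes from a suitable choice of this path.

Section 2 defines the model, states the theorem and sets up the representation by a reference path. Section 3 contains tail estimates for the span of the walk and for its number of contacts. The adsorbed side of the transition is treated in Section 4 and the desorbed side in Section 5. We deduce the exponents in Section 6, and close with some remaining questions.

## 2 Theta polymer with boundary

We begin with the model and the main result, and then introduce the two tools used throughout: a representation of the weights and some estimates from percolation.

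### 2.1 Walks on the half-plane

Tile $\mathbb C$ by regular hexagons having two vertical sides, with adjacent centres at distance $1$. Fix a horizontal row of hexagons, called the *wall*. The hexagons above it form the *bulk*, and their sides form a graph $\mathbb G$. We choose coordinates so that the vertices of degree two of $\mathbb G$ are the integers. The wall hexagons are denoted by $w_x$, where $x\in\mathbb Z+\frac12$ is the abscissa of the centre. Their upper sides form a zigzag path $\partial\mathbb G$. We put $\|v\|=\max(|\operatorname{Re}v|,|\operatorname{Im}v|)$ and $B(v,r)=\{v':\|v'-v\|\le r\}$, and we locate an edge by its midpoint.

A *walk* is a self-avoiding path in $\mathbb G$, starting at $0$ unless stated otherwise. It *touches* a hexagon if it contains one of its sides. For a walk $\gamma$, let $|\gamma|$ be its number of edges, $H(\gamma)$ the number of hexagons it touches, and $W(\gamma)$ the number of wall hexagons it touches.

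**Definition 2.1.** The partition functions of the theta polymer with surface fugacity $a>0$ are
$$Z_n(a)=\sum_{|\gamma|=n}2^{-H(\gamma)}a^{W(\gamma)},\qquad S_n(a)=\sum_{k=0}^nZ_k(a).$$

The factor $2^{-H}$ is the weight of [6]. Each step after the first continues along one hexagon and starts along another. Hence, for $|\gamma|\ge1$, we have $2^{-H(\gamma)}=2^{-|\gamma|-1}2^{I(\gamma)}$, where $I(\gamma)$ counts the returns to a hexagon already touched. The walk is thus self-attracting, and $a=1$ is the neutral wall. We always write
$$a=2e^h,\qquad 2^{-H(\gamma)}a^{W(\gamma)}=p(\gamma)\,e^{hW(\gamma)},\qquad p(\gamma)=2^{-\#\{\text{bulk hexagons touched by }\gamma\}} .$$

**Theorem 2.2.** *Fix $h_0>0$. There are constants $c,C>0$ such that the following holds for all $n\ge1$ and $|h|\le h_0$, with $s=h\,n^{8/21}$.*

(i) *If $h\ge0$, then*
$$c\,n^{8/7}e^{c s^{21/8}}\le S_n(2e^h)\le C\,n^{8/7}e^{Cs^{21/8}}\qquad\text{and}\qquad Z_n(2e^h)\ge c\,e^{cs^{21/8}} .$$

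(ii) *If $h\le0$, then*
$$c\,n^{8/7}(1+|s|)^{-3/2}\le S_n(2e^h)\le C\,n^{8/7}(1+|s|)^{-3/2}.$$

Below, $c$ and $C$ are positive constants which depend at most on $h_0$ and may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$, and we set $N=n^{4/7}$, so that $|s|^{3/2}=|h|^{3/2}N$. The theorem is trivial for bounded $n$, so we assume that $n$ is large when convenient.

### 2.2 Representation by a reference path

Colour each bulk hexagon black or white, independently and with probability $1/2$. Colour all other hexagons white. Let $\omega$ be the set of black hexagons and $\partial\omega$ the set of edges separating the two colours.

Let $z\ne0$ be a vertex of $\mathbb G$, or let $z=\infty$. Choose a *reference path* $\lambda$, that is, a walk from $0$ to $z$ (an infinite walk if $z=\infty$), and form the symmetric difference
$$\xi=\lambda\,\triangle\,\partial\omega .$$
In $\xi$, the origin has degree one, a finite $z$ has odd degree, and all other vertices have degree zero or two. Let $\Gamma$ be the walk that follows $\xi$ from $0$ and stops if it reaches $z$. This is the loop description of percolation with two disorders, used for instance in [12].

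A *chain* is a sequence of hexagons in which consecutive ones are adjacent. We draw it through their centres, so that it crosses their common sides. A closed chain *encloses* the points around which it winds an odd number of times. We shall repeatedly use the following fact:
$$\text{a white chain can cross an edge of }\xi\text{ only if this edge belongs to }\lambda.\tag{2.1}$$

An *arch* of radii $(r,r')$ around $x\in\mathbb R$ is a white chain in $B(x,r')\setminus B(x,r)$ which joins the wall on the left of $x$ to the wall on its right, and otherwise lies in the bulk. Its two ends are its *feet*. A chain with both ends in the wall is always closed through the wall, which crosses no edge of $\mathbb G$. By the Russo–Seymour–Welsh (RSW) theorem and the FKG inequality, arches and crossings of rectangles of any fixed shape exist with probability at least $c$, at all large scales.

Let $\tau_R$ be the first time at which $\|\Gamma\|\ge R$. An *exit walk* of radius $R$ is a walk whose last vertex is its only vertex of norm at least $R$.

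**Proposition 2.3.** *The law $\mathbb P_z$ of $\xi$ does not depend on the reference path. Moreover:*

(i) *If $\alpha$ is an initial segment of $\lambda$, then $\Gamma$ begins with $\alpha$ if and only if all hexagons touched by $\alpha$ are white.*

(ii) *If $z$ is finite, then $\Gamma$ ends at $z$ almost surely, and $\mathbb P_z(\Gamma=\gamma)=p(\gamma)$ for every walk $\gamma$ from $0$ to $z$.*

(iii) *For every $z$ and every exit walk $\alpha$,*
$$\mathbb P_z(\Gamma\text{ begins with }\alpha)\le p(\alpha)=\mathbb P_\infty(\Gamma\text{ begins with }\alpha).$$

*Proof.* If $\lambda'$ is another reference path, then $\lambda\triangle\lambda'$ has only even degrees. It therefore equals $\partial\zeta$ for a deterministic set $\zeta$ of bulk hexagons. Since $\omega\triangle\zeta$ has the law of $\omega$, the first claim follows.

The walk $\Gamma$ begins with $\alpha\subset\lambda$ exactly when no edge of $\alpha$ is in $\partial\omega$. Consecutive edges of $\alpha$ are sides of a common hexagon, and the first is a side of a wall hexagon. This gives (i), and the choice $\lambda=\gamma$ gives the formula in (ii). If $\lambda$ is finite, then almost surely there is an arch around $0$ whose inner box contains $\lambda$. By (2.1), $\Gamma$ cannot cross this arch, so it is finite and ends at $z$.

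It follows that, for any $z$ and any walk $\alpha$, the probability that $\Gamma$ begins with $\alpha$ is $p(\alpha)$ if $\alpha$ extends to a walk ending at $z$, and is zero otherwise. For (iii), it remains to extend an exit walk $\alpha$ to infinity. By symmetry, assume that its last vertex $v$ has $\operatorname{Re}v\ge0$. Every vertex of $\mathbb G$ has an edge pointing in direction $i$ or $e^{i\pi/6}$. These edges form an infinite *staircase* from $v$, of direction $e^{i\pi/3}$, along which neither coordinate decreases. It meets $\alpha$ only at $v$. ∎

In particular, we have
$$S_n(2e^h)=1+\sum_{z\ne0}\mathbb E_z\big[e^{hW(\Gamma)};\,|\Gamma|\le n\big],\qquad Z_n(2e^h)\ge\mathbb E_\infty\big[e^{hW(\Gamma[0,n])}\big].\tag{2.2}$$
Note also that events determined by $\xi$ in regions at mutual distance at least $3$ are independent.

### 2.3 Estimates from percolation

Besides RSW and FKG, we use three known results on critical site percolation on the triangular lattice. They hold for $r\ge r_0$, where $r_0$ is a large constant.

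**(P1)** In the half-plane, the probability that a given boundary hexagon is joined to distance $r$ by a chain of a given colour is $\asymp r^{-1/3}$. In the plane, the probability that the two hexagons along a given edge are joined to distance $r$ by chains of opposite colours is $\asymp r^{-1/4}$. The exponents are due to [19], and the sharp estimates to [5, Theorems 1.1 and 1.3].

**(P2)** A half-annulus of radii $r<R$ is crossed by both a black chain and a white chain with probability at most $Cr/R$. See [13, Appendix A] and [15, Theorem 24 and Section 4.6].

**(P3)** Let $e$ be an edge in the plane. With probability at least $cr^{-1/4}$, one hexagon along $e$ is joined to the top of $e+[-r,r]\times[-r,3r]$ by a white chain in this rectangle, and the other is joined to the bottom of $e+[-r,r]\times[-3r,r]$ by a black chain in that rectangle. This is (P1) combined with Kesten's separation and extension of arms [11], [15, Theorem 11 and Lemma 13].

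To transfer the upper bounds to $\xi$, put $d_e=\frac13\min(\operatorname{Im}e,\|e-z\|)$ and consider the following events:

- $U(x,d)$: $\xi$ contains a path which starts with a side of $w_x$ and leaves $B(x,d)$.
- $V(e)$: $\xi$ contains a path which starts with $e$ and leaves $B(e,d_e)$.
- $A(r,R)$: $\xi$ contains a path which crosses $B(0,R)\setminus B(0,r)$ and uses no edge of $\partial\mathbb G$.

If $\Gamma$ touches $w_x$ and $d<|x|$, then $U(x,d)$ occurs. If $\Gamma$ contains $e$, then $V(e)$ occurs.

**Lemma 2.4.** *If $0<3d\le\min(|x|,\|x-z\|)$ and $r_0\le r<R\le\|z\|/2$, then*
$$\mathbb P_z(U(x,d))\le Cd^{-1/3},\qquad \mathbb P_z(V(e))\le Cd_e^{-1/4},\qquad \mathbb P_z(A(r,R))\le Cr/R .$$

*Proof.* For the first two bounds we may assume that $d$ and $d_e$ are large. Choose $\lambda$ avoiding $B(x,2d)$, respectively $B(e,2d_e)$. For the third bound, choose $\lambda$ so that its part in $B(0,3R/2)$ lies on $\partial\mathbb G$. In each case, the relevant piece of path belongs to $\partial\omega$, so it has a black chain on one side and a white chain on the other. Now apply (P1) and (P2). ∎

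## 3 Span and contacts at the special point

In this section, we compare the length of $\Gamma$ and its number of contacts separately with the distance that it travels.

### 3.1 Span

**Proposition 3.1.** *For all $R,t\ge0$ and $n\ge1$,*
$$\mathbb P_\infty\big(\tau_{R+tN}-\tau_R\le n\ \big|\ \Gamma[0,\tau_R]\big)\le Ce^{-ct^{7/3}} .$$

*Proof.* We first show that, for $r\ge r_0$ and every exit walk $\alpha$ of radius $R$,
$$\mathbb P_\infty\big(\tau_{R+20r}-\tau_R\ge cr^{7/4}\ \big|\ \Gamma[0,\tau_R]=\alpha\big)\ge c.\tag{3.1}$$
Assume by symmetry that the last vertex $v$ of $\alpha$ has $\operatorname{Re}v\ge0$. Let $\rho$ follow the staircase from $v$ up to height $\operatorname{Im}v+5r$, and then zigzag horizontally to the right. Take as reference path $\alpha$ followed by $\rho$. The conditioning then says only that the hexagons touched by $\alpha$ are white. By resampling the bulk ones among them, we get a colouring $\omega'\supset\omega$ with the unconditioned law.

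The rectangle $Q=v+[4r,8r]\times[r,9r]$ lies in the bulk and away from $\alpha$, so $\omega'=\omega$ there. The path $\rho$ crosses $Q$ horizontally. Let $\omega''$ be the colouring of $Q$ obtained by reversing the colours below $\rho$. It is again critical percolation, and $\xi=\partial\omega''$ in $Q$.

For an edge $e$ in $B(v+6r+5ir,\,r/4)$, let $G_e$ be the event of (P3) for $\omega''$. Let $T_e$ be the event that $\omega'$ has a white crossing, in the long direction, of each rectangle $e+rP$, where $P$ is one of
$$[-9,1]\times[2,3],\quad[-9,-8]\times[-8,3],\quad[-9,1]\times[-8,-7],\quad[-1,1]\times[-8,-2],\quad[-1,1]\times[-3,-2].$$
These five rectangles avoid $\rho$ and $B(e,r)$. Outside $B(e,r)$, the white arm of $G_e$ is above $\rho$ and the black arm is below $\rho$, so both are white in $\omega'$. Given the colours in $B(e,r)$, the events $G_e$ and $T_e$ are thus increasing in the set of white hexagons of $\omega'$. By FKG, RSW and (P3), the event $F_e=G_e\cap T_e$ has probability at least $cr^{-1/4}$.

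On $F_e$, the two arms and the five crossings contain a closed chain in $B(v,9r)$ which encloses $v$. The arms cross no edge of $\xi$. The five crossings are white in $\omega$ and avoid $\rho$, so by (2.1) they cross $\xi$ only along $\alpha$. The closed chain therefore crosses $\xi$ only at $e$ and at edges of $\alpha$. Hence $\Gamma$ uses $e$ between the times $\tau_R$ and $\tau_{R+20r}$.

The number $X$ of edges $e$ for which $F_e$ occurs has mean at least $cr^{7/4}$. For $e\ne e'$, applying (P1) in two disjoint boxes gives $\mathbb P(F_e\cap F_{e'})\le C\|e-e'\|^{-1/2}$, so $\mathbb E X^2\le Cr^{7/2}$. The Paley–Zygmund inequality yields (3.1).

By (3.1), the conditional mean of $\exp\big(-(\tau_{R+20r}-\tau_R)/r^{7/4}\big)$ is at most $e^{-c}$. Iterating, we bound the probability in the statement by
$$\exp\big(nr^{-7/4}-c\lfloor tN/(20r)\rfloor\big).$$
For $t>0$, take $r=KNt^{-4/3}$. Then $nr^{-7/4}=K^{-7/4}t^{7/3}$ and $tN/r=K^{-1}t^{7/3}$. For a large constant $K$, this proves the claim when $r\ge r_0$. When $r<r_0$, we have $tN>(K/r_0)^{3/4}n\ge2n$, and the event is empty. ∎

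### 3.2 Contacts

Let $W_\ell$ be the number of hexagons $w_x$ with $|x|\le\ell$ touched by $\Gamma$.

**Proposition 3.2.** *For all $z$, all $\ell\ge1$ and all $h\ge0$,*
$$\mathbb E_z\big[e^{hW_\ell}\big]\le C\exp\big(Ch^{3/2}\ell\big).$$
*In particular, $\mathbb E_zW_\ell\le C\ell^{2/3}$.*

*Proof.* Since $W_\ell\le3\ell$, we may assume $0<h\le1$. Sort the half-integers of $[-\ell,\ell]$ according to which of $0$ and $\operatorname{Re}z$ is nearer, and according to the side of that point on which they lie. (For $z=\infty$, use only $0$.) We get at most four intervals. Each can be listed consecutively as $x_0,\dots,x_{m^*}$, with $m^*\le3\ell$ and $\min(|x_m|,\|x_m-z\|)\ge m$.

By Hölder's inequality, it suffices to bound $\mathbb E_ze^{4hW'}$, where $W'$ counts the touched hexagons $w_{x_m}$ with $m\ge1$ in one interval. We have
$$\mathbb E_ze^{4hW'}=\sum_{k\ge0}(e^{4h}-1)^k\sum_{1\le m_1<\dots<m_k\le m^*}\mathbb P_z\big(\Gamma\text{ touches }w_{x_{m_1}},\dots,w_{x_{m_k}}\big).$$
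For $L>0$, put $m_0=0$ and
$$g_j=\min\Big(\frac{m_j-m_{j-1}}L,1\Big),\qquad g_{k+1}=1,\qquad d_j=\frac L3\,g_jg_{j+1}.$$
The events $U(x_{m_j},d_j)$ with $d_j\ge3$ are independent, and Lemma 2.4 applies to each of them. For the other indices we use $1\le Cd_j^{-1/3}$. The probability in the sum is therefore at most $(CL^{-1/3})^k\prod_jg_j^{-2/3}$. We multiply this bound by
$$e^{m^*/L}\prod_je^{-(m_j-m_{j-1})/L}\ge1$$
and sum freely over the gaps $m_j-m_{j-1}$. Since $\sum_{m\ge1}\min(m/L,1)^{-2/3}e^{-m/L}\le4L$, we obtain
$$\mathbb E_ze^{4hW'}\le e^{3\ell/L}\sum_{k\ge0}\big(ChL^{2/3}\big)^k .$$
It remains to choose $L$ so that $ChL^{2/3}=1/2$. The bound on the mean follows by taking $h=\ell^{-2/3}$. ∎

We also need a way to force contacts. Given $x\in\mathbb R$ and $r$, a *spoke* is a white chain which starts at some $w_y$ with $y\in[x,x+r]$, then stays among the bulk hexagons of $[x-r,x+2r]\times[0,8r]$, and reaches the top of this rectangle. Let $\mathrm{Sp}(x,r)$ be the event that at least $c_1r^{2/3}$ wall hexagons carry a spoke. Spokes need not be disjoint.

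**Lemma 3.3.** *If the constant $c_1>0$ is small enough, then $\mathbb P(\mathrm{Sp}(x,r))\ge c$ for all $x$ and all $r\ge r_0$.*

*Proof.* A spoke at $w_y$ can be made from a white arm in the bulk from $w_y$ to distance $r$, an arch of radii $(r/2,r)$ around $y$, and a vertical crossing of $[y-r/4,y+r/4]\times[0,8r]$. By (P1), RSW and FKG, it exists with probability at least $cr^{-1/3}$. By (P1), two hexagons $w_y\ne w_{y'}$ both carry a spoke with probability at most $C|y-y'|^{-2/3}$. The number of hexagons carrying a spoke thus has mean at least $cr^{2/3}$ and second moment at most $Cr^{4/3}$. The Paley–Zygmund inequality concludes the proof. ∎

## 4 The adsorbed side

Here we take $h\ge0$ and prove part (i) of Theorem 2.2.

### 4.1 Upper bound

We decompose (2.2) according to the integer $j\ge0$ for which $jN\le\max\|\Gamma\|<(j+1)N$. For given $j$, at most $C(j+1)^2N^2$ endpoints $z$ contribute, and $W(\Gamma)=W_{(j+2)N}$. By Propositions 2.3(iii) and 3.1,
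$$\mathbb P_z(\tau_{jN}\le n)\le\mathbb P_\infty(\tau_{jN}\le n)\le Ce^{-cj^{7/3}} .$$
The Cauchy–Schwarz inequality and Proposition 3.2 now give
$$S_n(2e^h)\le1+CN^2\sum_{j\ge0}(j+1)^2\exp\big(Cs^{3/2}(j+2)-cj^{7/3}\big).$$
The exponents $7/3$ and $7/4$ are conjugate. By Young's inequality, the last sum is at most $C\exp\big(C(s^{3/2})^{7/4}\big)$. Since $N^2=n^{8/7}$, this is the required upper bound.

### 4.2 Lower bound

We make the walk follow the wall at a height of order $R$, and then let it end in a box of size $M$.

**Proposition 4.1.** *There is a constant $C_1$ with the following property. Let $r_0\le R\le M$ and $\ell=100M^{7/4}R^{-3/4}$, and let $z$ be a vertex in $[\ell,\ell+M]\times[M,2M]$. Then, with $\mathbb P_z$-probability at least $e^{-C\ell/R}$,*
$$\Gamma\subset B(0,\ell+5M),\qquad|\Gamma|\le C_1M^{7/4},\qquad W(\Gamma[0,\tau_\ell])\ge c\,\ell R^{-1/3}.$$

*Proof.* Note that $\ell\ge100M$. Let $\lambda$ follow $\partial\mathbb G$ from $0$ to the abscissa of $z$, and then climb to $z$ within distance $1$ of a vertical line. Let $E$ be the intersection of the following events, each arch, crossing and spoke event being counted separately:

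- there is an arch of radii $(3R,4R)$ around $0$, and an arch of radii $(3M,4M)$ around $\ell$;
- for $0\le j\le(\ell-3M)/R$, there is a white horizontal crossing of $[jR,(j+2)R]\times[R,2R]$ and a white vertical crossing of $[jR,(j+1)R]\times[R,2R]$;
- $\mathrm{Sp}(2jR,R)$ occurs for $3\le j\le\ell/(4R)$.

There are at most $C\ell/R$ events in this list. Each has probability at least $c$ and is increasing in the set of white hexagons. Hence $\mathbb P(E)\ge e^{-C\ell/R}$ by FKG.

On $E$, the crossings form a horizontal white chain which meets both arches. Start at the left foot of the small arch, follow this arch to the horizontal chain, follow the chain to the large arch, and follow that arch to its right foot. The resulting closed chain encloses $0$ and does not cross $\lambda$. By (2.1), $\Gamma$ stays within distance $1$ of
$$\Omega=\big([-4R,\ell]\times[0,4R]\big)\cup B(\ell,4M).$$

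Next, every spoke meets the horizontal chain. If $w_y$ carries a spoke, it is therefore joined to the left foot of the small arch by a white chain through the bulk. Once closed, this chain encloses $0$, lies in $B(0,\ell-1)$, and crosses $\lambda$ only at a side of $w_y$. So $\Gamma$ touches $w_y$ before $\tau_\ell$. This gives at least $c(\ell/R)R^{2/3}$ contacts.

It remains to control the length. For an edge $e$, the box $B(e,d_e)$ either has radius at most $7R$ or lies above height $13R$. It thus comes within distance $3$ of the supports of only boundedly many events in the list. Let $E'$ be the intersection of the other events. Then $V(e)$ is independent of $E'$, and $\mathbb P(E)\ge c\,\mathbb P(E')$ by FKG. Consequently $\mathbb P(V(e)\mid E)\le C\,\mathbb P(V(e))$. Summing Lemma 2.4 over the edges within distance $1$ of $\Omega$, we get
$$\mathbb E\big[\,|\Gamma|\ \big|\ E\big]\le C\sum_ed_e^{-1/4}\le C\big(\ell R^{3/4}+M^{7/4}\big)\le CM^{7/4}.$$
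Markov's inequality completes the proof. ∎

From now on, $M=(n/(2C_1))^{4/7}\asymp N$. The choice $R=M$ gives
$$\mathbb P_z\big(|\Gamma|\le n/2,\ \Gamma\subset B(0,105M)\big)\ge c\qquad\text{for }z\in[100M,101M]\times[M,2M].\tag{4.1}$$
By (2.2), it follows that $S_n(2e^h)\ge cn^{8/7}$. We also have $Z_n(2e^h)\ge1$ by (2.2). This proves both lower bounds when $s$ is bounded.

Now take $R=(K/h)^{3/2}$, where $K\ge h_0r_0^{2/3}$ is a large constant. If $s$ exceeds a constant depending on $K$, then $r_0\le R\le M$. Since $hR^{-1/3}=K/R$, Proposition 4.1 gives
$$\mathbb E_z\big[e^{hW(\Gamma[0,\tau_\ell])};\,|\Gamma|\le n\big]\ge e^{(cK-C)\ell/R}\ge e^{\ell/R},\qquad \frac\ell R=100\Big(\frac MR\Big)^{7/4}\asymp s^{21/8}.$$
There are at least $cM^2$ admissible endpoints $z$, and summing over them proves the lower bound for $S_n$. By Proposition 2.3(iii), the same estimate shows that $\mathbb E_\infty[e^{hW(\Gamma[0,n])}]\ge e^{\ell/R}$. This proves the lower bound for $Z_n$.

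## 5 The desorbed side

We turn to part (ii) of Theorem 2.2, where we may assume $h<0$. Put $L=\max(r_0,|h|^{-3/2})$, so that
$$1\le|h|L^{2/3}\le C.$$
In these terms, we must show that $S_n(2e^h)\asymp N^2\min(1,L/N)$.

### 5.1 Upper bound

The next result says that, beyond the scale $L$, a weakly repulsive wall costs as much as a forbidden one.

**Proposition 5.1.** *For all $R>0$, we have $\mathbb E_\infty\big[e^{hW(\Gamma[0,\tau_R])}\big]\le C\min(1,L/R)$.*

*Proof.* Write $R_j=2^jL$, $\Gamma_j=\Gamma[0,\tau_{R_j}]$ and $f_j=\mathbb E_\infty e^{hW(\Gamma_j)}$. By monotonicity in $R$, it suffices to show that $2^mf_m$ is bounded. Let $\sigma_j$ be the first time by which $\Gamma$ has touched some $w_x$ with $R_j\le|x|<R_{j+1}$.

Fix $m\ge4$. Let $J$ be the largest $j\in[1,m-3]$ with $\sigma_j\le\tau_{R_m}$, and let $J=0$ if there is none. Put $A_j=A(R_{j+2},R_{m-3})$ if $j+2<m-3$, and let $A_j$ be the sure event otherwise. The walk $\Gamma_m$ touches no $w_x$ with $R_{J+1}\le|x|<R_{m-2}$, so $A_J$ occurs. By Lemma 2.4, $\mathbb P_\infty(A_j)\le C2^{j-m}$. We claim that, for $1\le j\le m-3$,
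$$\mathbb E_\infty\big[e^{hW(\Gamma_m)};\,\sigma_j\le\tau_{R_m},\,A_j\big]\le Ce^{-cj}f_{j-1}\,\mathbb P_\infty(A_j).\tag{5.1}$$

Let $\alpha$ be a possible value of $\Gamma[0,\sigma_j]$ on the event $\sigma_j\le\tau_{R_m}$. It contains $\Gamma_{j-1}$, and its last edge is a side of some $w_x$. By symmetry, we take $x>0$. Let $b\in\partial\mathbb G$ be the last vertex of $\alpha$. Then $\alpha$ has visited no vertex of $\partial\mathbb G$ to the right of $b$. Indeed, the part of $\alpha$ up to such a vertex would, together with the wall, separate $b$ from infinity. We may therefore take as reference path $\alpha$ followed by the part of $\partial\mathbb G$ to the right of $b$.

Condition on $\Gamma$ beginning with $\alpha$, which makes the hexagons touched by $\alpha$ white. Condition also on all colours outside $B(0,3R_j)$, which determine $A_j$. For each $r=10^kL$ with $k\ge0$ and $9r\le R_j/2$, let $E_k$ be the event that $\mathrm{Sp}(x+3r,r)$ occurs and that there is an arch of radii $(6r,7r)$ around $x$. There are at least $cj-C$ such events. They depend on the disjoint regions $B(x,9r)\setminus B(x,r)\subset B(0,3R_j)$, and they are increasing in the set of white hexagons. So they are conditionally independent, each with conditional probability at least $c$.

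Suppose that $E_k$ occurs and that $w_y$ carries one of its spokes. This spoke meets the arch. Following the spoke, and then the arch to its left foot, we get a closed white chain enclosing $b$. By (2.1), it crosses $\xi$ only along $\alpha$ and at a side of $w_y$. Hence, after time $\sigma_j$, the walk touches $w_y$ before leaving $B(x,9r)$, and so before $\tau_{R_m}$.

Each successful $E_k$ thus contributes at least $c_1L^{2/3}$ contacts to $\Gamma_m$. These contacts are distinct for different $k$. None of them belongs to $\Gamma_{j-1}$, because $y>R_j$. Since $|h|L^{2/3}\ge1$, the conditional mean of $e^{hW(\Gamma_m)}$ is at most $Ce^{-cj}e^{hW(\Gamma_{j-1})}$. Summing over $\alpha$ and using the independence of $\Gamma_{j-1}$ and $A_j$, we obtain (5.1).

Summing over the values of $J$ now gives
$$2^mf_m\le C+C\sum_{j=1}^{m-3}e^{-cj}\,2^{j-1}f_{j-1}.$$
By the discrete Gronwall inequality, $2^mf_m\le C\prod_{j\ge1}(1+Ce^{-cj})<\infty$. ∎

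By Proposition 2.3(iii), the term of (2.2) with endpoint $z$ is at most
$$\mathbb E_\infty\big[e^{hW(\Gamma[0,\tau_{\|z\|}])};\,\tau_{\|z\|}\le n\big].$$
For $\|z\|\le N$, this is at most $C\min(1,L/\|z\|)$ by Proposition 5.1. For $\|z\|=(1+t)N$ with $t>0$, we condition on $\Gamma[0,\tau_N]$ and use Propositions 3.1 and 5.1 to get the bound $C\min(1,L/N)e^{-ct^{7/3}}$. Summing over $z$ yields $S_n(2e^h)\le CN^2\min(1,L/N)$.

### 5.2 Lower bound

Let $M$ be as in (4.1), and let $\delta\le1/40$ be a small constant, to be fixed below.

Suppose first that $L\ge\delta M$, so that $|h|M^{2/3}\le C$. By Proposition 3.2 and Markov's inequality, we may add the condition $W(\Gamma)\le CM^{2/3}$ to the event in (4.1) while keeping its probability bounded below. This gives $S_n(2e^h)\ge cM^2$, as required.

Suppose now that $L<\delta M$. We fix $z$ as in (4.1) and let the starting point vary instead. For $y\in\mathbb Z$, let $\mathbb P^y$ be the translate of $\mathbb P_{z-y}$ by $y$, under which $\Gamma$ goes from $y$ to $z$. The *tail* of such a walk is its part after the last visit to $\partial\mathbb G$. Let $\mathcal B$ be the set of tails of length at most $n/2$ contained in $B(0,105M)$.

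A tail $\beta$ touches only bulk hexagons. The event $\beta\subset\xi$ determines their colours up to a global reversal, so it has probability at most $2p(\beta)$. Hence (4.1) implies
$$\sum_{\beta\in\mathcal B}p(\beta)\ge c.\tag{5.2}$$

Let $D_y$ be the event that the tail of $\Gamma$ is in $\mathcal B$ and that the rest of $\Gamma$ lies in $B(y,5L)$. Take $\beta\in\mathcal B$, with first vertex $b$, and an integer $y$ with $0<y-\operatorname{Re}b\le L$. Let the reference path go from $y$ to $b$ along $\partial\mathbb G$ and then follow $\beta$. By FKG, with probability at least $c\,p(\beta)$, the hexagons touched by $\beta$ are white and there is an arch of radii $(3L,4L)$ around $y$.

On this event $\beta\subset\xi$, and the arch crosses $\xi$ only along $\beta$. So $\Gamma$ remains enclosed by the arch until it first meets $\beta$. The meeting point is not $z$, which lies outside the arch. It is not an inner vertex of $\beta$ either, since these have degree two in $\xi$. It is therefore $b$, so $D_y$ occurs and the tail is $\beta$. Summing over $y$ and $\beta$, we deduce from (5.2) that
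$$\sum_y\mathbb P^y(D_y)\ge cL.\tag{5.3}$$
Only the integers with $|y|\le106M$ contribute to this sum.

We next discard the walks having too many contacts or too many steps near $y$. Let $X$ be the number of half-integers $x$ with $|x-y|\le5L+1$ for which $U(x,|x-y|/3)$ occurs. Let $Y$ be the number of edges $e$ in $B(y,5L)$ for which $V(e)$ occurs. By Lemma 2.4, $\mathbb E^yX\le CL^{2/3}$ and $\mathbb E^yY\le CL^{7/4}$. On $D_y$, we have
$$W(\Gamma)\le X,\qquad|\Gamma|\le n/2+Y .$$
On $D_y$, the tail also realizes the translate of $A(10L,M/2)$ by $y$. This event has probability at most $CL/M$. It is independent of $(X,Y)$, which is determined by $\xi$ in $B(y,8L)$. Therefore, for every $K>0$,
$$\sum_y\mathbb P^y\big(D_y\cap\{X>KL^{2/3}\text{ or }Y>KL^{7/4}\}\big)\le CM\cdot\frac LM\cdot\frac1K .$$
The constants here and in (5.3) do not depend on $\delta$. We choose $K$ so that this bound is at most half of the right-hand side of (5.3), and then $\delta$ so that $K(\delta M)^{7/4}\le n/2$. Since $|h|L^{2/3}\le C$, we obtain
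$$\sum_{y\in\mathbb Z}\mathbb E_{z-y}\big[e^{hW(\Gamma)};\,|\Gamma|\le n\big]\ge cL .$$
Finally, we sum over at least $cM$ vertices $z$ with distinct heights. By (2.2), $S_n(2e^h)\ge cLM\ge cN^2(L/N)$. The proof of Theorem 2.2 is complete. ∎

## 6 Surface exponents

We now read off the quantities in (1.2). Let $\underline\kappa(a)$ and $\overline\kappa(a)$ be the lower and upper limits of $n^{-1}\log Z_n(a)$. Let $\langle W\rangle_{n,a}=\partial_h\log S_n(2e^h)$ be the mean number of contacts in the ensemble of walks with at most $n$ steps.

**Corollary 6.1.**

(i) *We have $\underline\kappa(a)=\overline\kappa(a)=0$ for $0<a\le2$, and $\underline\kappa(a)>0$ for $a>2$. For $2\le a\le3$,*
$$c\,(a-2)^{21/8}\le\underline\kappa(a)\le\overline\kappa(a)\le C\,(a-2)^{21/8}.$$

(ii) *We have $S_n(2)\asymp n^{8/7}$, and $S_n(a)\asymp n^{4/7}$ for each fixed $0<a<2$.*

(iii) *For fixed $a$, the mean $\langle W\rangle_{n,a}$ is bounded if $a<2$, of order $n^{8/21}$ if $a=2$, and of order $n$ if $a>2$.*

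*Proof.* Since $s^{21/8}=h^{21/8}n$, the assertions of (i) for $a>2$ follow from Theorem 2.2(i). For $a\le2$, the theorem gives $Z_n(a)\le Cn^{8/7}$. In the other direction, (2.2), Jensen's inequality and Proposition 3.2 give $Z_n(a)\ge\exp(-C|h|n^{2/3})$. This proves (i). Part (ii) follows from the theorem because $\frac87-\frac32\cdot\frac8{21}=\frac47$.

For (iii), the function $F(h)=\log S_n(2e^h)$ is convex, so its derivative is bounded by difference quotients. If $h<0$, then $F(h/2)-F(h)$ is bounded in $n$, and so is $F'(h)$. If $h>0$, then $F'(h)\ge(F(h)-F(0))/h$, which is of order $n$, while $W\le n$. Finally, the theorem with $h_0=1$ gives
$$F(n^{-8/21})-F(0)\le C,\qquad F(0)-F(-Kn^{-8/21})\ge1$$
for a large constant $K$ and all large $n$. Hence $F'(0)\asymp n^{8/21}$. ∎

## 7 Conclusions and outlook

The theta polymer of Duplantier and Saleur adsorbs at $a_c=2$, with crossover exponent $8/21$ and entropic exponents $8/7$ and $4/7$. The value $8/21$ appears in three separate ways: in the singularity of the free energy, in the number of contacts at the transition, and in the crossover to ordinary behaviour on the desorbed side. These different definitions of $\phi$ therefore agree for this model.

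Several refinements are not treated here. Our entropic exponents concern the sums $S_n$, and the corresponding estimates for each $Z_n$ would require local control of the law of $|\Gamma|$. For $a>2$, we have determined the order of both $\underline\kappa$ and $\overline\kappa$, but we have not shown that they coincide. It would also be natural to prove that $n^{-8/7}S_n(2e^{h})$ converges when $s=hn^{8/21}$ is fixed, and to express the limit through $\mathrm{SLE}_6$ in the natural parametrization of [10]. Lastly, our representation is specific to the theta point, and it says nothing about the predicted value $\phi=1/2$ in a good solvent.
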